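\documentclass[aps,prd,onecolumn,notitlepage,amsmath,amssymb]{revtex4-2}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{Maximal Quantum Back Flow Across a Black Hole Horizon:\\ Exact Results for Wave Packets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Quantum Back Flow (QBF) across a black hole horizon has so far been exhibited in a perturbative toy model with two plane waves, which cannot say how large the effect is. We solve the problem for normalized Klein--Gordon wave packets, massive or massless, on the exact Schwarzschild geometry. Although every mode is purely ingoing at the horizon, a net charge can flow out after a given advanced time. Its maximum $\beta$ per incident particle is the root of $\int\ln(1+\Gamma/\beta)\,d\omega/\omega=2\pi^2$, where $\Gamma(\omega)$ is the greybody factor and the integral runs over the available energies. We give the optimal packet explicitly, and we also find the exact maximum for a prescribed energy spectrum. For a large energy cutoff $E$, the maximal back flow in one finite time interval grows as $\ln E/[\pi(\pi+2)]$, and the maximal total outflow grows as $\sqrt{\Lambda E}/2\pi$, where $\Lambda=\sup\Gamma/\omega$. Two-wave superpositions attain the last law. The results carry over to the Rindler horizon. The back flow carries neither energy nor signals out of the hole.
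\end{abstract}

\maketitle

\section{Introduction}

A wave whose components all travel in one direction can, for a while, transport its conserved density in the other. This interference effect is Quantum Back Flow (QBF). Biswas and Ghosh \cite{bg} asked whether it occurs at the event horizon of a Black Hole (BH). They superposed two ingoing plane waves, corrected to first order in the gravitational potential, and found an outward Schr\"odinger current near the Schwarzschild radius. Their state is not normalizable, so no size could be assigned to the effect. They left open the problem of quantitative estimates with wave packets, and that of finding the wave function with the largest back flow. In this paper we solve both problems for a scalar particle, using its conserved Klein--Gordon current and making no weak field approximation.

QBF goes back to Allcock \cite{alc}. Bracken and Melloy \cite{bm} expressed its maximum for a free particle as an eigenvalue problem, and we follow that formulation. Their constant has been estimated numerically \cite{efv,penz,fk}, most recently as $0.0384506$, and bounded from above \cite{tln}. Larger or unbounded effects occur in two dimensions \cite{bgs}, over repeated time intervals \cite{fk}, and for general momentum distributions \cite{pg}. Scattering potentials were treated in \cite{bcl}, and relativistic wave equations in flat spacetime in \cite{mb,als,bb}. It has long been known that a positive frequency Klein--Gordon wave can have a locally negative charge density \cite{ggp}. None of these works involves a horizon. Wilson-Ewing \cite{we} recently studied tunnelling out of a two-dimensional non-singular BH, but that process starts from a state prepared inside the hole. We know of no earlier quantitative result on the back flow of an infalling packet across a horizon.

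Our main result, Theorem~\ref{t1}, is a family of sharp inequalities for the charge that leaves the hole after a given time, together with all cases of equality. It gives the exact optimum for any bounded absorbed spectrum. It also gives the optimum $\beta$ over all packets with energies in a band $(a,E)$, as the root of
\begin{equation}
\int_a^E\ln\Big(1+\frac{\Gamma(\omega)}{\beta}\Big)\frac{d\omega}{\omega}=2\pi^2 .
\label{main}
\end{equation}
Here $\Gamma$ is the greybody factor of the partial wave considered. Theorems~\ref{t2} and \ref{t3} treat a single finite time interval and the total outflow. In both we find the leading term at large $E$ with its sharp constant and a bounded remainder. The proof of Theorem~\ref{t1} uses the classical reduction of a singular integral equation to a Riemann--Hilbert problem \cite{mus}. This method was applied to the finite Hilbert transform in \cite{kp}, and a related one to the entanglement spectrum of a chiral current in \cite{achp}.

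Section~\ref{s2} constructs the wave packets and their flux through the horizon. Section~\ref{s3} defines the QBF observables and contains the results. Section~\ref{s4} treats the Rindler horizon and other Killing horizons, and Section~\ref{s5} discusses the interpretation and some open problems. The three theorems are proved in the Appendix.

\section{Setting up the Klein--Gordon equation}\label{s2}

We put $\hbar=c=1$, denote the Schwarzschild radius by $\lambda$, and write $U=1-\lambda/r$. With $dr_*=dr/U$ and the advanced time $v=t+r_*$, the metric
\begin{equation}
ds^2=-U\,dv^2+2\,dv\,dr+r^2d\Omega^2
\end{equation}
is regular at the future horizon $r=\lambda$. A scalar particle of mass $m\ge0$ obeys $(\Box-m^2)\psi=0$ and has the conserved current $j_\alpha=-i(\psi^*\partial_\alpha\psi-\psi\,\partial_\alpha\psi^*)$. The modes $e^{-i\omega t}u(r_*)Y_{\ell n}/r$ satisfy
\begin{equation}
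-u''+Vu=\omega^2u,\qquad V=U\Big(m^2+\frac{\ell(\ell+1)}{r^2}+\frac{\lambda}{r^3}\Big).
\end{equation}
For $\omega>m$ put $p=\sqrt{\omega^2-m^2}$. We take the solution whose incident part at infinity has amplitude $\sqrt{\omega/p}$ and which is purely ingoing at the horizon, $u\to\tau(\omega)e^{-i\omega r_*}$. The greybody factor $\Gamma=|\tau|^2$ is continuous, and conservation of the Wronskian gives $0<\Gamma\le1$. In the regular coordinates,
\[
e^{-i\omega t}u=\tau(\omega)F_\omega(r)e^{-i\omega v},
\]
where $F_\omega$ is the Frobenius solution that is analytic at the horizon, with $F_\omega(\lambda)=1$.

{\bf Wave packets:} Fix a band $m\le a<E<\infty$. A packet carrying one incident particle is
\begin{equation}
\psi=\frac{Y_{\ell n}}{r}\int_a^E\frac{d\omega}{\sqrt{4\pi\omega}}\,f(\omega)\tau(\omega)F_\omega(r)e^{-i\omega v},
\qquad\int_a^E|f|^2d\omega=1 .
\label{packet}
\end{equation}
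It is an exact solution, smooth across the horizon. All frequency integrals below run over $(a,E)$, and functions of $\omega$ are extended by zero outside the band.

We need two known facts about $\Gamma$. First, for $m=0$ and $\omega\to0$ one has $\Gamma=O(\omega^{2\ell+2})$, with $\Gamma\sim4\lambda^2\omega^2$ for $\ell=0$ \cite{page}. Second, Visser's inequality \cite{vis} states that
\[
\Gamma\ge\operatorname{sech}^2\int\frac{\sqrt{w'^2+(\omega^2-V-w^2)^2}}{2w}\,dr_*
\]
for any positive function $w(r_*)$ that tends to the asymptotic wave numbers at both ends. The choice $w=\sqrt{\omega^2-m^2U}$ (used for $m=0$ in \cite{bv}) bounds the integral by $\frac12\ln(\omega/p)+[2\ell(\ell+1)+1]/(4\lambda p)$. Hence $1-\Gamma=O(\omega^{-2})$ at high frequency. With $\omega_0=\max(a,1/\lambda)$ and $\theta$ the step function, the three numbers
\begin{equation}
\Lambda=\sup_{a<\omega<E}\frac{\Gamma}{\omega},\qquad
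L=\int_a^E\Gamma\,\frac{d\omega}{\omega},\qquad
D=\int_a^\infty\big|\Gamma-\theta(\omega-\omega_0)\big|\frac{d\omega}{\omega}
\label{LD}
\end{equation}
are therefore finite, even when $a=m=0$. For large $E$, $\Lambda$ is independent of $E$ and $L=\ln(E/\omega_0)+O(1)$. Such limits are always taken at fixed $\lambda,m,\ell$ and $a$.

{\bf The flux through the horizon:} At $r=\lambda$ we have $j^r=j_v$. The charge entering the hole per unit advanced time is thus
\begin{equation}
J(v)=-\lambda^2\oint j^r\,d\Omega=\re\big(\Phi^*\,i\Phi'\big),\qquad
\Phi(v)=\frac1{\sqrt{2\pi}}\int g(\omega)e^{-i\omega v}d\omega ,
\label{J}
\end{equation}
where
\begin{equation}
h=\tau f,\qquad g=h/\sqrt\omega .
\end{equation}
Since $\int|g|^2d\omega\le\Lambda$, the functions $\Phi$ and $\Phi'$ are square integrable and $J$ is integrable. The total absorbed charge is $N=\int J\,dv=\int|h|^2d\omega\le1$. Each single mode has $J>0$, so a negative $J$ can only come from interference.

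\section{Quantum Back Flow observables}\label{s3}

The net charge that leaves the hole between two advanced times is
\begin{equation}
\Delta(v_1,v_2)=-\int_{v_1}^{v_2}J\,dv .
\end{equation}
For classical particles of positive charge it is never positive. Taking suprema over the packets (\ref{packet}), we define
\begin{equation}
\beta=\sup\Delta(v_0,\infty),\qquad
\beta_T=\sup\Delta(v_0,v_0+T),\qquad
\beta_{\rm tot}=\sup\int_{J<0}|J|\,dv .
\end{equation}
These do not depend on $v_0$. The first measures how far the charge inside the hole can overshoot its final value. The second is the direct analogue of the Bracken--Melloy constant. The third allows arbitrarily many episodes of back flow. Different partial waves contribute additively to $J$, so the optimum over general packets is the supremum over $\ell$ of these quantities.

{\bf The sharp inequality:} Our main result is the following.

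\begin{theorem}\label{t1}
Let $\rho(\omega)\ge0$ be any bounded measurable function on the band with
\begin{equation}
\int\rho(\omega)\,\frac{d\omega}{\omega}=2\pi^2 .
\label{norm}
\end{equation}
Then every packet satisfies
\begin{equation}
\Delta(v_0,\infty)\le\int\frac{|h(\omega)|^2}{e^{\rho(\omega)}-1}\,d\omega ,
\label{ineq}
\end{equation}
with the convention $0/0=0$. Equality holds if and only if $h$ is a constant multiple of
\begin{equation}
\frac{\sinh(\rho/2)}{\sqrt\omega}\,e^{i\chi(\omega)+i\omega v_0},\qquad
\chi(\omega)=\frac1{2\pi}\,{\rm P}\!\!\int\frac{\rho(\omega')}{\omega'-\omega}\,d\omega' ,
\label{opt}
\end{equation}
where ${\rm P}$ denotes the principal value.
\end{theorem}

Three choices of $\rho$ solve three optimization problems.

\begin{corollary}[Prescribed spectrum]\label{c1}
Fix the energy distribution $|f|^2$, and suppose that $q=\omega\Gamma|f|^2$ is bounded. There is a unique $\mu>0$ for which $\rho=2\operatorname{arsinh}\sqrt{q/4\mu}$ obeys (\ref{norm}). The maximum of $\Delta(v_0,\infty)$ over all phases of $f$ is
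\begin{equation}
\mu\int\big(1-e^{-\rho}\big)\frac{d\omega}{\omega}>0 ,
\end{equation}
and it is attained when $\arg h=\chi+\omega v_0$.
\end{corollary}

Indeed, $\int\rho\,d\omega/\omega\le\mu^{-1/2}\int|g|\,d\omega$ is finite, and it decreases continuously from $\infty$ to $0$ as $\mu$ grows. For this $\rho$ we have $|h|=2\sqrt{\mu/\omega}\,\sinh(\rho/2)$, which is the modulus required in (\ref{opt}). The value follows from $4\sinh^2(\rho/2)/(e^\rho-1)=1-e^{-\rho}$. So every such spectrum shows QBF once its phases are suitably arranged.

\begin{corollary}[Maximal back flow]\label{c2}
The number $\beta$ is the unique positive root of (\ref{main}). It is attained by exactly one packet, up to a constant phase, namely
\begin{equation}
f(\omega)\propto\frac{\tau^*(\omega)}{\sqrt{\omega\,[\beta+\Gamma(\omega)]}}\;e^{i\chi(\omega)+i\omega v_0},
\label{fopt}
\end{equation}
where $\chi$ is computed from $\rho=\ln(1+\Gamma/\beta)$. Moreover,
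\begin{equation}
\frac{L}{2\pi^2}-\frac12\le\beta\le\frac{L}{2\pi^2}.
\label{twosided}
\end{equation}
\end{corollary}

To see this, let $\beta$ denote the root of (\ref{main}), which exists and is unique by monotonicity. With $\rho=\ln(1+\Gamma/\beta)$, the right side of (\ref{ineq}) is $\beta\int|f|^2d\omega=\beta$. Equation (\ref{opt}) becomes (\ref{fopt}), which is normalizable because $L<\infty$. The bounds (\ref{twosided}) follow from
\[
\frac{\Gamma}{\beta+1/2}\le\ln\Big(1+\frac\Gamma\beta\Big)\le\frac\Gamma\beta .
\]

For example, for a massless $s$-wave with $a=0$, $\beta=\ln(\lambda E)/2\pi^2+O(1)$ at high energy. For $\lambda E\to0$, the law $\Gamma\sim4\lambda^2\omega^2$ gives $\beta\sim4\lambda^2E^2/z_0$, where $z_0$ solves $\int_0^{z_0}\ln(1+z)\,dz/z=4\pi^2$.

\begin{corollary}[Back flow per absorbed charge]\label{c3}
If $a>m$, then
\begin{equation}
\max\frac{\Delta(v_0,\infty)}{N}=\Big[\exp\Big(\frac{2\pi^2}{\ln(E/a)}\Big)-1\Big]^{-1}.
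\label{planck}
\end{equation}
The maximum is attained by $h\propto\omega^{-1/2}\big[(E-\omega)/(\omega-a)\big]^{i\pi/\ln(E/a)}e^{i\omega v_0}$.
\end{corollary}

This is Theorem~\ref{t1} with constant $\rho$. The packet $f=h/\tau$ is normalizable because $\Gamma$ is bounded away from zero on $[a,E]$. The value (\ref{planck}) depends on neither the BH mass nor $m$ nor $\ell$. It is exponentially small for a narrow band, and it is about $0.0385$, the size of the Bracken--Melloy constant, at $E/a=400$.

{\bf QBF in a finite time interval:} Since $J$ is integrable, $\sup_T\beta_T\ge\beta$. In fact a well chosen finite interval does better, by the asymptotic factor $2\pi/(\pi+2)\approx1.22$.

\begin{theorem}\label{t2}
As $E\to\infty$,
\begin{equation}
\sup_{T>0}\beta_T=\frac{L}{\pi(\pi+2)}+O(1).
\label{finite}
\end{equation}
This value is reached, up to $O(1)$, at a duration $T$ of order $\omega_0^{-1}(E/\omega_0)^{-2/(\pi+2)}$. For each fixed $T>0$, one has $\beta_T\ge L/2\pi^2-O(1)$.
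\end{theorem}

Thus no energy-independent bound of the Bracken--Melloy type exists at a horizon, however short the interval.

{\bf Total QBF and two-wave superpositions:} The toy model of \cite{bg} shows back flow that recurs periodically. The next result says that normalized versions of such states are essentially optimal when all episodes are counted.

\begin{theorem}\label{t3}
For every band,
\begin{equation}
\frac{\sqrt{\Lambda E\,\Gamma(E)}}{2\pi}-\frac12\le\beta_{\rm tot}\le\frac{\sqrt{\Lambda E}}{2\pi}\Big(1+\frac5{\Lambda E}\Big).
\label{total}
\end{equation}
In particular $\beta_{\rm tot}=\sqrt{\Lambda E}/2\pi+O(1)$ as $E\to\infty$. The lower bound is obtained from equal superpositions of two narrow packets, one near the frequency that maximizes $\Gamma/\omega$ and one near $E$.
\end{theorem}

The two sides of (\ref{total}) diverge with $E$, while their difference tends to $1/2$.

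\section{Quantum Back Flow across the Rindler horizon and other horizons}\label{s4}

The proofs use only the form (\ref{J}) of the flux, the continuity of $\Gamma$, the bounds $0<\Gamma\le1$, and the finiteness of the numbers (\ref{LD}). They therefore apply to other horizons.

In \cite{bg}, Rindler back flow was examined only inside the wedge, where Rindler coordinates are defined. Advanced time removes this restriction. In two-dimensional Minkowski space put $X_\pm=t\pm x$. An observer with acceleration $\kappa$ in the wedge $X_-<0<X_+$ has the future horizon $X_-=0$ and the advanced time $v=\kappa^{-1}\ln(\kappa X_+)$. Any $\psi=\Phi(v)/\sqrt2$ solves the massless wave equation throughout $X_+>0$, on both sides of the horizon, and its flux is (\ref{J}). For a band with $a>0$, all results of Section~\ref{s3} hold with
\[
\Gamma=1,\qquad\omega_0=a,\qquad L=\ln(E/a),\qquad\Lambda=1/a .
\]
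In particular QBF does cross the Rindler horizon, and $\beta$ is exactly the right side of (\ref{planck}).

More generally, consider any Killing horizon with generator $\partial_v$. Suppose that the field on it is square integrable and contains only $\partial_v$-frequencies in a band $(a,E)$ with $a>0$. The area element of a cross-section does not depend on $v$. Expanding the field in an orthonormal basis on the cross-section therefore writes the flux as a sum of terms (\ref{J}). Summing (\ref{ineq}) over these terms shows that the right side of (\ref{planck}) is an upper bound for $\Delta(v_0,\infty)/N$. For a Kerr BH with horizon angular velocity $\Omega_H$, the relevant frequency is $\omega-n\Omega_H$, and its positivity excludes superradiant modes.

\section{Discussion}\label{s5}

We have determined how much charge a normalized scalar wave packet can carry back across a horizon, and which packet carries the most. The BH enters the answer (\ref{main}) only through its greybody factor.

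The quantity that flows back is the conserved Klein--Gordon charge. In the quantized field, $J$ is the change in the expected current when a coherent wave $\psi$ is added to a state with vanishing mean field. It is not a position probability, which is why $\beta$ can exceed one. An outward flux of positive charge can equally be read as an inward flux of negative charge, although the packet contains positive frequencies only.

This bears on the question, raised in \cite{bg}, of whether QBF can convey information out of the hole. On a fixed background it cannot. The field equation is hyperbolic, so the field outside and on the horizon is unchanged by any alteration of the data inside. Energy does not escape either, since the inward energy flux $2\lambda^2\oint|\partial_v\psi|^2d\Omega$ is non-negative. Finally, the effect requires a current that can fail to be future-directed and causal. The Dirac current is always future-directed and causal, so its flux through a future horizon is always inward. This is the standard argument against fermionic superradiance \cite{wald}.

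Open problems: (i) We have not determined the bounded remainders in Theorems~\ref{t2} and \ref{t3}. In particular, we do not know whether two-wave superpositions give $\beta_{\rm tot}$ exactly when $\Gamma=1$.\\
(ii) For Kerr, the angular modes depend on frequency. An analogue of (\ref{main}) would then require a matrix Riemann--Hilbert problem.\\
(iii) We have neglected back reaction, which must limit the growth of all three observables at very large $E$.

\section{Appendix}

\noindent{\bf The flux operator:} For $\varphi\in L^2(\mathbb R)$ let
\[
\C\varphi(z)=\frac1{2\pi i}\int\frac{\varphi(\omega)}{\omega-z}\,d\omega .
\]
This function lies in the Hardy space $H^2$ of each half-plane. Its boundary values from above and below satisfy $\C_+\varphi-\C_-\varphi=\varphi$. Conversely, a function that is $H^2$ in both half-planes is the Cauchy transform of its jump. Under the Fourier transform in (\ref{J}), $\C_+$ corresponds to multiplication by $\theta(v)$. Hence
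\[
\int_0^\infty J\,dv=\re\int g^*\,\C_+(\omega g)\,d\omega .
\]
Whenever $h\in L^2$ and $g=h/\sqrt\omega\in L^1$, define
\begin{equation}
G(z)=\C(\omega g)(z)-\frac1{4\pi i}\int g\,d\omega,\qquad Kh=\omega^{-1/2}G_+ .
\label{G}
\end{equation}
The constant in $G$ contributes a purely imaginary term to $\int g^*G_+d\omega$. So for every packet,
\begin{equation}
\int_0^\infty J\,dv=\re\langle h,Kh\rangle .
\label{fluxK}
\end{equation}
Let $G(0)$ denote the limit along the negative real axis. Dominated convergence gives
\begin{equation}
G(0)=\frac1{4\pi i}\int g\,d\omega=-G(\infty).
\label{anti}
\end{equation}

The kernel of $K$ is
\[
K(\omega,\omega')=\frac12\delta(\omega-\omega')+\frac{i}{4\pi\sqrt{\omega\omega'}}\,{\rm P}\,\frac{\omega+\omega'}{\omega-\omega'} .
\]
With $s=\ln(\omega/\omega')$, the last fraction is $\coth(s/2)=\sgn s+2\sgn s/(e^{|s|}-1)$. Accordingly we split
\begin{equation}
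K=K_0+K_1,\qquad K_1(\omega,\omega')=\frac{i}{4\pi}\frac{\sgn(\omega-\omega')}{\sqrt{\omega\omega'}} .
\label{split}
\end{equation}
Under the unitary map $h\mapsto\sqrt\omega\,h$ onto $L^2(d\ln\omega)$, $K_0$ becomes a convolution. Its Fourier multiplier is
\[
\frac12+\frac1\pi\int_0^\infty\frac{\sin\xi s}{e^s-1}\,ds=\frac12+\frac12\Big(\coth\pi\xi-\frac1{\pi\xi}\Big)\in(0,1).
\]
Thus $0\le K_0\le1$, and this remains true after restriction to the band. Both $K_0$ and $K_1$ are symmetric, so the real part in (\ref{fluxK}) may be dropped.

\medskip
\noindent{\bf Proof of Theorem~\ref{t1}:} By time translation we take $v_0=0$. Put $\gamma=e^\rho-1$. This function is bounded, and $\int\gamma\,d\omega/\omega<\infty$. We may assume that the right side of (\ref{ineq}) is finite. Then $h=\sqrt\gamma\,\phi$, where $\phi$ vanishes wherever $\gamma$ does and $\|\phi\|^2$ equals that right side. By (\ref{fluxK}) we must show that
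\[
A=\sqrt\gamma\,K\sqrt\gamma\ge-1 .
\]
The operator $\sqrt\gamma K_0\sqrt\gamma$ is bounded and non-negative, and $\sqrt\gamma K_1\sqrt\gamma$ is self-adjoint and Hilbert--Schmidt. By Weyl's theorem, the negative spectrum of $A$ consists of eigenvalues.

Suppose that $A\phi=-\zeta\phi$ with $\zeta>0$ and $\phi\ne0$. Then $h=\sqrt\gamma\,\phi$ is non-zero, and $g\in L^1$ by the Cauchy--Schwarz inequality. So $G$ is defined by (\ref{G}), and $G_+-G_-=\sqrt\omega\,h$. Multiplying the eigenvalue equation by $\sqrt{\gamma\omega}$ gives $\gamma G_+=-\zeta(G_+-G_-)$, that is,
\begin{equation}
G_-=e^{\rho_\zeta}G_+,\qquad\rho_\zeta=\ln(1+\gamma/\zeta),
\label{RH}
\end{equation}
almost everywhere on the real line.

The function $X=\exp(-\C\rho_\zeta)$ satisfies the same jump relation. The real part of $\C\rho_\zeta$ is $\pm\frac12$ times the Poisson integral of $\rho_\zeta$, so $X$ and $1/X$ are bounded. The estimate $|e^z-1|\le|z|e^{|\re z|}$ then shows that $X-1$ and $1/X-1$ are in $H^2$ of both half-planes. The same is therefore true of
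\[
\frac GX-G(\infty)=\frac{\C(\omega g)}{X}+G(\infty)\Big(\frac1X-1\Big).
\]
By (\ref{RH}) this function has no jump, so it vanishes. Hence $G=G(\infty)X$, and $G(\infty)\neq0$ because $h\ne0$. Condition (\ref{anti}) now reads
\begin{equation}
X(0)=\exp\Big(\frac i{2\pi}\int\rho_\zeta\,\frac{d\omega}{\omega}\Big)=-1 .
\label{quant}
\end{equation}
So $\int\rho_\zeta\,d\omega/\omega$ is an odd multiple of $2\pi^2$. For $\zeta>1$, (\ref{norm}) places this integral strictly between $0$ and $2\pi^2$. Therefore $\zeta\le1$, which proves (\ref{ineq}).

Equality in (\ref{ineq}) requires $A\phi=-\phi$. For $\zeta=1$ we have $\rho_\zeta=\rho$ and $X_\pm=e^{\mp\rho/2+i\chi}$. Thus $\sqrt\omega\,h$ is a multiple of $X_+-X_-=-2\sinh(\rho/2)e^{i\chi}$, which is (\ref{opt}).

Conversely, let $\omega g=X_+-X_-$, so that $\C(\omega g)=X-1$. By (\ref{norm}), $X(0)=-1$. This gives $\int g\,d\omega=-4\pi i$, and hence $G=X$. Then
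\[
\Delta(0,\infty)=-\int g^*X_+\,d\omega=\int(1-e^{-\rho})\frac{d\omega}\omega=\int\frac{|h|^2}{e^\rho-1}\,d\omega ,
\]
so equality holds. \hfill$\square$

\medskip
\noindent{\bf Proof of Theorem~\ref{t2}:} Write $h=\sqrt\Gamma\,\phi$ with $\|\phi\|=1$, and put $d\nu=\Gamma\,d\omega/\omega$, a measure of total mass $L$. The flux after time $v$ has the kernel $K(\omega,\omega')e^{i(\omega-\omega')v}$. We subtract these kernels at $v=-T/2$ and $v=T/2$ and use (\ref{split}). The part coming from $K_0$ is a difference of two operators between $0$ and $1$, so its norm is at most $1$. The part coming from $K_1$ is the Hilbert--Schmidt operator
\[
\Sigma(\omega,\omega')=\frac1{2\pi}\sqrt{\frac{\Gamma(\omega)\Gamma(\omega')}{\omega\omega'}}\;\sin\frac{|\omega-\omega'|T}{2}.
\]
With $\sigma_T=-\inf\operatorname{spec}\Sigma\ge0$, we therefore have $|\beta_T-\sigma_T|\le1$. If $\sigma_T>0$, then $-\sigma_T$ is an eigenvalue.

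\emph{Reduction to a differential equation.} Let
\[
\mathbf c(\omega)=\begin{pmatrix}\cos(\omega T/2)\\ \sin(\omega T/2)\end{pmatrix},\qquad
\varepsilon=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad H=\mathbf c\,\mathbf c^{\mathsf T},
\]
so that $\mathbf c(\omega)^{\mathsf T}\varepsilon\,\mathbf c(\omega')=\sin[(\omega-\omega')T/2]$. For $k>0$ and $\phi=\sqrt{\Gamma/\omega}\,y$, the equation $\Sigma\phi=-\phi/2\pi k$ says that $y=\mathbf c^{\mathsf T}Z$, where
\[
Z(\omega)=-k\int\sgn(\omega-\omega')\,\varepsilon\,\mathbf c(\omega')y(\omega')\,d\nu(\omega').
\]
This is equivalent to
\begin{equation}
dZ=-2k\,\varepsilon HZ\,d\nu,\qquad Z(E)=-Z(a).
\label{ode}
\end{equation}
A non-zero solution of (\ref{ode}) has $y\neq0$, since otherwise $Z$ would be both constant and antiperiodic. Let $M(\omega)$ be the fundamental matrix with $M(a)=I$. It has determinant one, because $\tr\varepsilon H=0$. Hence $-1/2\pi k$ is an eigenvalue of $\Sigma$ if and only if $2+\tr M(E)=0$.

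\emph{Averaging.} Put $H_0=\operatorname{diag}(1,0)$ for $\omega<1/T$ and $H_0=I/2$ for $\omega>1/T$. Let $L_1$ and $L_2$ be the $\nu$-measures of these two parts of the band, and let $R(\omega)=\int_a^\omega(H-H_0)\,d\nu$.

Below $1/T$ we have $\|H-H_0\|\le\omega T/2$, which contributes at most $1/2$ to $\|R\|$. Above $1/T$, the entries of $H-H_0$ are $\pm\frac12\cos\omega T$ and $\frac12\sin\omega T$. Integration by parts gives $|\int_{\omega_1}^{\omega_2}e^{i\omega T}d\omega/\omega|\le2/(\omega_1T)$. By the definition of $D$, it follows that
\begin{equation}
\Big|\int_{\omega_1}^{\omega_2}e^{i\omega T}d\nu\Big|\le2+D\qquad(1/T\le\omega_1\le\omega_2).
\label{osc}
\end{equation}
Thus $\|R\|\le(3+D)/2$ for all $T$ and $E$.

Let $M_0$ be the fundamental matrix with $H_0$ in place of $H$. Then
\[
M_0^{-1}M-I=-2k\int M_0^{-1}\varepsilon\,(dR)\,M .
\]
For $kL\le3$, the matrices $M$ and $M_0^{\pm1}$ have norm at most $e^6$ and total variation at most $6e^6$. Integrating by parts, we obtain
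\begin{equation}
|\tr M(E)-\tr M_0(E)|\le C/L\qquad(0<kL\le3),
\label{pert}
\end{equation}
where $C$ depends only on $D$. With $x_1=kL_1$ and $x_2=kL_2$, the averaged equation is solved by
\[
M_0(E)=e^{-x_2\varepsilon}\begin{pmatrix}1&0\\-2x_1&1\end{pmatrix},
\]
which gives
\begin{equation}
2+\tr M_0(E)=4\cos\frac{x_2}2\Big(\cos\frac{x_2}2-x_1\sin\frac{x_2}2\Big).
\label{disc}
\end{equation}

\emph{Upper bound.} Put $c_*=1+\pi/2$. For $x\ge0$ we have $x+2\operatorname{arccot}x\ge c_*$, with equality at $x=1$. Suppose that $kL=x_1+x_2=c_*-\eta$ with $\eta>0$. Then the angle $\vartheta=\operatorname{arccot}x_1-x_2/2$ lies in $[\eta/2,\pi/2]$. The bracket in (\ref{disc}) equals $\sqrt{1+x_1^2}\,\sin\vartheta$, so
\[
2+\tr M_0(E)\ge4\cos(c_*/2)\sin(\eta/2),
\]
where $\cos(c_*/2)>0$. By (\ref{pert}), every positive root $k$ of $2+\tr M(E)$ has $kL\ge c_*-O(1/L)$, uniformly in $T$. Therefore
\[
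\sigma_T\le\frac{L}{2\pi c_*}+O(1)=\frac L{\pi(\pi+2)}+O(1).
\]

\emph{Lower bound.} Choose $T$ so that $L_1=L/c_*$. By (\ref{LD}), this $T$ has the order stated in the theorem. With $t=kL/c_*$ we have $x_1=t$ and $x_2=\pi t/2$, and (\ref{disc}) has a simple zero at $t=1$. By (\ref{pert}) and continuity, $2+\tr M(E)$ vanishes at some $t=1+O(1/L)$. This proves (\ref{finite}).

\emph{Fixed duration.} Use the interval $(0,T)$ and the normalized vector
\[
\phi=\sqrt{\Gamma/(L\omega)}\;y,\qquad y=e^{-i\pi\nu(\omega)/L},\qquad\nu(\omega)=\int_a^\omega d\nu .
\]
Direct integration shows that the $K_1$ term at $v=0$ equals $-L/2\pi^2$. The modulus of the $K_1$ term at $v=T$ is at most
\[
\frac1{4\pi}\sup_\omega\Big|\int\sgn(\omega-\omega')\,y(\omega')e^{-i\omega'T}d\nu(\omega')\Big| .
\]
This is $O(1)$, by (\ref{osc}) and an integration by parts. Indeed, $L_1$ is bounded at fixed $T$, and $y$ has modulus one and total variation $\pi$. The $K_0$ terms contribute at most $1$. Hence $\beta_T\ge L/2\pi^2-O(1)$. \hfill$\square$

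\medskip
\noindent{\bf Proof of Theorem~\ref{t3}:} \emph{Upper bound.} Put $x=\omega/E$ and
\[
P=\frac{i\Phi'}{\sqrt E},\qquad Q=\frac{\Phi-i\Phi'/E}{\sqrt\Lambda}.
\]
Their Fourier amplitudes are $\hat P=\sqrt E\,xg$ and $\hat Q=(1-x)g/\sqrt\Lambda$. We have
\[
J=|P|^2+\sqrt{\Lambda E}\,\re(Q^*P),
\]
and $\int\re(Q^*P)\,dv\ge0$ by Plancherel's theorem. So the negative part of $\re(Q^*P)$ accounts for at most half of the integral of its modulus, and
\begin{equation}
\int_{J<0}|J|\,dv\le\frac{\sqrt{\Lambda E}}2\int|\re(Q^*P)|\,dv .
\label{half}
\end{equation}

To estimate the right side we use the convex function
\[
W(P,Q)=\max_\pm|P\pm Q|^2=|P|^2+|Q|^2+2|\re(Q^*P)| .
\]
Write $\sinc z=\sin z/z$, and define $P_1$ and $Q_1$ by
\[
\hat P=\hat P_1\sinc\frac{\pi(1-x)}2,\qquad\hat Q=\hat Q_1\sinc\frac{\pi x}2 .
\]
Let $\langle\cdot\rangle_s$ denote the average over $|s|\le\pi/2E$. Then
\[
P(v)=\langle P_1(v+s)e^{iEs}\rangle_s,\qquad Q(v)=\langle Q_1(v+s)\rangle_s .
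\]
We apply Jensen's inequality and shift the variable $v$. The phase $Es$ covers an interval of length $\pi$, on which $|\cos|$ has mean $2/\pi$. Hence
\begin{align*}
\int W(P,Q)\,dv&\le\int\big\langle W(P_1e^{iEs},Q_1)\big\rangle_s\,dv
=\int\Big(|P_1|^2+|Q_1|^2+\frac4\pi|P_1Q_1|\Big)dv\\
&\le\Big(1+\frac2\pi\Big)\int\big(|P_1|^2+|Q_1|^2\big)\,dv .
\end{align*}
With $b(t)=(1+2/\pi)/\sinc^2(\pi t/2)-1$, this says that
\begin{equation}
2\int|\re(Q^*P)|\,dv\le\int|g|^2\Big[\omega\,x\,b(1-x)+\frac{(1-x)^2\,b(x)}\Lambda\Big]d\omega .
\label{mult}
\end{equation}

The Taylor coefficients of $z^2/\sin^2z$ are non-negative. So for $0\le t\le1$ we have $1/\sinc^2(\pi t/2)\le1+(\pi^2/4-1)t^2$, and therefore
\[
b(t)\le\frac2\pi+b_1t^2,\qquad b_1=\Big(1+\frac2\pi\Big)\Big(\frac{\pi^2}4-1\Big)<2.41 .
\]
It follows that $\frac\pi2b(t)\le5$. Since $b_1t(1-t)\le b_1/4<2/\pi$, it also follows that $\frac\pi2(1-t)b(t)\le1$. We insert these bounds in (\ref{mult}) and use $|g|^2=\Gamma|f|^2/\omega$, with $\Gamma\le\min(1,\Lambda\omega)$. The result is
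\[
\pi\int|\re(Q^*P)|\,dv\le\int|f|^2\Big[\min(1,5x)+\min\Big(1,\frac1{\Lambda Ex}\Big)\Big]d\omega\le1+\frac5{\Lambda E}.
\]
The last step uses $\min(1,\alpha)+\min(1,\alpha')\le1+\alpha\alpha'$ for $\alpha,\alpha'\ge0$. Together with (\ref{half}), this is the upper bound in (\ref{total}).

\emph{Lower bound.} Fix $a<\omega_1<\omega_2<E$ and write $\Gamma_i=\Gamma(\omega_i)$. Take a smooth, compactly supported $\varphi$ with $\|\varphi\|_2=1$, and let $\check\varphi$ be its Fourier transform as in (\ref{J}). For small $\eta>0$,
\[
f=\frac{\tau^*}{|\tau|}\,\frac1{\sqrt{2\eta}}\sum_{i=1,2}\varphi\Big(\frac{\omega-\omega_i}\eta\Big)
\]
is a normalized packet. By the continuity of $\Gamma$ and Plancherel's theorem, its flux differs from
\[
\eta\,|\check\varphi(\eta v)|^2\Big[\frac{\Gamma_1+\Gamma_2}2+B\cos\big((\omega_2-\omega_1)v\big)\Big],\qquad
B=\frac{\omega_1+\omega_2}2\sqrt{\frac{\Gamma_1\Gamma_2}{\omega_1\omega_2}},
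\]
by a function that tends to zero in $L^1$ as $\eta\to0$. Integrate $-J$ over the half-periods on which the cosine is negative. The envelope has unit integral and varies ever more slowly, so the result tends to $B/\pi-(\Gamma_1+\Gamma_2)/4$. Therefore
\[
\beta_{\rm tot}\ge\frac1{2\pi}\sqrt{\frac{\Gamma_1}{\omega_1}\,\omega_2\Gamma_2}-\frac12 .
\]
Letting $\omega_2\to E$ and $\Gamma_1/\omega_1\to\Lambda$ gives the lower bound in (\ref{total}). The asymptotic statement follows from $1-\Gamma(E)=O(E^{-2})$. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{bg} D. Biswas and S. Ghosh, \emph{Quantum back flow across a black hole horizon in a toy model approach}, arXiv:2105.03944.
\bibitem{alc} G. R. Allcock, Ann. Phys. (N.Y.) {\bf 53}, 311 (1969).
\bibitem{bm} A. J. Bracken and G. F. Melloy, J. Phys. A {\bf 27}, 2197 (1994).
\bibitem{efv} S. P. Eveson, C. J. Fewster and R. Verch, \emph{Quantum inequalities in quantum mechanics}, arXiv:math-ph/0312046.
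\bibitem{penz} M. Penz, G. Gr\"ubl, S. Kreidl and P. Wagner, \emph{A new approach to quantum backflow}, arXiv:quant-ph/0511109.
\bibitem{fk} C. J. Fewster and H. J. Kirk-Karakaya, \emph{Repeated quantum backflow and overflow}, arXiv:2505.13184.
\bibitem{tln} D. Trillo, T. P. Le and M. Navascu\'es, npj Quantum Inf. {\bf 9}, 69 (2023).
\bibitem{bgs} M. Barbier, A. Goussev and S. C. L. Srivastava, \emph{Unbounded quantum backflow in two dimensions}, arXiv:2211.06539.
\bibitem{pg} T. Paterek and A. Goussev, \emph{General quantum backflow in realistic wave packets}, arXiv:2511.10155.
\bibitem{bcl} H. Bostelmann, D. Cadamuro and G. Lechner, \emph{Quantum backflow and scattering}, arXiv:1703.04597.
\bibitem{mb} G. F. Melloy and A. J. Bracken, Found. Phys. {\bf 28}, 505 (1998).
\bibitem{als} J. M. Ashfaque, J. Lynch and P. Strange, \emph{Relativistic quantum backflow}, arXiv:1903.07618.
\bibitem{bb} I. Bialynicki-Birula, Z. Bialynicka-Birula and S. Augustynowicz, \emph{Backflow in relativistic wave equations}, arXiv:2204.10880; see also the Comment by M. Barbier \emph{et al.}, arXiv:2210.05368.
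\bibitem{ggp} B. Gerlach, D. Gromes and J. Petzold, Z. Phys. {\bf 204}, 1 (1967); see also A. Aste and M. Frensel, arXiv:1510.05106.
\bibitem{we} E. Wilson-Ewing, \emph{Tunnelling across a trapped region and out of a black hole}, arXiv:2604.06480.
\bibitem{mus} N. I. Muskhelishvili, \emph{Singular Integral Equations} (Noordhoff, Groningen, 1953).
\bibitem{kp} W. Koppelman and J. D. Pincus, Math. Z. {\bf 71}, 399 (1959).
\bibitem{achp} R. E. Arias, H. Casini, M. Huerta and D. Pontello, Phys. Rev. D {\bf 98}, 125008 (2018).
\bibitem{page} A. A. Starobinsky, Sov. Phys. JETP {\bf 37}, 28 (1973); D. N. Page, Phys. Rev. D {\bf 13}, 198 (1976).
\bibitem{vis} M. Visser, Phys. Rev. A {\bf 59}, 427 (1999), arXiv:quant-ph/9901030.
\bibitem{bv} P. Boonserm and M. Visser, \emph{Bounding the greybody factors for Schwarzschild black holes}, arXiv:0806.2209.
\bibitem{wald} R. M. Wald, \emph{General Relativity} (University of Chicago Press, Chicago, 1984), Sec.~12.4.
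\end{thebibliography}

\end{document}
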